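\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\id}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{The Arrow of Time and Irremovable Correlations: A Sharp One-Bit Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlations between a system and its environment can be spent to lower the sum of their entropies. We prove that, for every joint state in any finite dimensions, a global unitary can spend all but less than one bit of the mutual information. For a $d$-level system the remainder is at most $\log_2[1+(d-1)d^{-d/(d-1)}]$ bits, and no smaller constant holds for all environments. This is the exact threshold above which correlations always allow the entropic arrow of time to be reversed. We extend the result to many subsystems and to the simultaneous reversal of both local arrows, and we correct a quarter-bit bound proposed by Tegmark.
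\end{abstract}

\maketitle

{\bf Introduction.} Unitary dynamics conserves the entropy of a closed system, so an entropic arrow of time has to be sought in its parts. Divide the whole into a system $S$ of dimension $d$ and the rest $R$ of dimension $D$, with $2\le d,D<\infty$. If the joint state evolves from $\rho$ to $\rho'=U\rho U^\dagger$, then
\begin{equation}
\Delta S_S+\Delta S_R=I(\rho')-I(\rho),
\label{balance}
\end{equation}
where $I(\rho)=S(\rho_S)+S(\rho_R)-S(\rho)\ge0$ is the mutual information. We use natural logarithms, so one bit is $\ln2$. For a product initial state the right-hand side is non-negative, which gives an arrow of time. For a correlated initial state it can be negative \cite{Partovi,JR}, and the associated reversal of heat flow has been observed \cite{Micadei}.

Vedral \cite{Vedral} argued that this makes the arrow fragile. His main result is that, arbitrarily close to any product state, there is some state whose mutual information a unitary can lower. He inferred as a corollary that the entropy sum can be lowered for every non-product state. This leaves the size of the decrease open, and the corollary, as we will see, needs correcting.

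By Eq.~(\ref{balance}), the largest possible decrease is
\[
\Gamma(\rho)=I(\rho)-I_{\min}(\rho),\quad
I_{\min}(\rho)=\min_U I(U\rho U^\dagger).
\]
We call $I_{\min}$ the irremovable correlation. The closest earlier work is by Jevtic, Jennings and Rudolph \cite{JJR1,JJR2}. They showed that the minimum is attained by arranging the eigenvalues of $\rho$ on a product basis in the pattern of a Young tableau, and that it is generically non-zero. They also solved the two-qubit case. In higher dimensions the best tableau depends on the spectrum \cite{JJR2,McConnell}, and later work searches over tableaux \cite{Huang}. The two-qubit solution has recently been used in circuit compilation \cite{Hasselgren}.

Since the minimiser is classical, $I_{\min}\le\ln\min(d,D)$. This is the only proven bound for all states that we know of. It allows an extensive amount of correlation to be irremovable. Tegmark \cite{Tegmark}, who calls the mutual information across the best factorisation ``integrated information'', argued from numerical evidence that it never exceeds about a quarter of a bit.

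We prove a bound that is independent of size and find its optimal constant. We begin with the states that turn out to be the worst case.

{\bf Example.} For $0\le p\le1$ let
\[
\omega_p=p\,\proj{0_S0_R}+(1-p)\frac{\id}{dD}.
\]
A spectrum of this kind was used as a hard instance of a classical coding problem in Ref.~\cite{Painsky}. After any unitary, the state of $S$ is $p\,\tau+(1-p)\id/d$ for some state $\tau$. Writing $\tau$ as a mixture of pure states and using concavity, we see that the entropy is smallest when $\tau$ is pure, as it is initially. The same holds for $R$. Thus no unitary lowers either local entropy, and $\Gamma(\omega_p)=0$.

Yet $\omega_p$ is correlated for $0<p<1$, and it approaches product states as $p\to0$ or $p\to1$. The corollary of Ref.~\cite{Vedral} therefore fails as stated, a fact already implicit in Ref.~\cite{JJR1}.

To evaluate the mutual information, define
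\begin{gather*}
\eta(t)=-t\ln t,\qquad h(t)=\eta(t)+\eta(1-t),\\
G(t)=(1+t)\ln(1+t)-t\ln t .
\end{gather*}
The function $G$ is non-negative, increasing and concave, with $G(0)=0$ and $G'(t)=\ln(1+1/t)$. For $x\ge0$ and $z>0$,
\begin{equation}
\eta(x+z)-\eta(x)=\eta(z)-z\,G(x/z).
\label{identity}
\end{equation}
For a $k$-level system put
\begin{align}
f_k(p)&=S\Big(p\proj{0}+(1-p)\frac{\id}{k}\Big)-(1-p)\ln k\nonumber\\
&=h(p)-z\,G(p/z),\qquad z=\frac{1-p}{k}.
\label{f}
\end{align}
The second line, for $p<1$, follows from Eq.~(\ref{identity}). Then
\[
I(\omega_p)=f_d(p)+f_D(p)-f_{dD}(p).
\]
Since $p+z\le1$ and $z\le1/k$, we have
\begin{align*}
z\,G(p/z)&=z\ln\frac{p+z}{z}+p\ln\Big(1+\frac zp\Big)\\
&\le\eta(z)+z\le\frac{1+\ln k}{k}.
\end{align*}
Using this for $k=D$, together with $f_{dD}\le h$, gives
\begin{equation}
I_{\min}(\omega_p)=I(\omega_p)\ge f_d(p)-\frac{1+\ln D}{D}.
\label{lower}
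\end{equation}

To maximise $f_d$, set $w=(1-p)(d-1)/d$. The first line of Eq.~(\ref{f}) becomes
\[
f_d=h(w)+w\ln\kappa_d,\qquad \kappa_d=(d-1)\,d^{-d/(d-1)}<1.
\]
This is largest at $w=\kappa_d/(1+\kappa_d)$, which is below $1/2$ and hence in the allowed range. Therefore
\begin{equation}
c_d:=\max_p f_d(p)=\ln\!\left[1+(d-1)\,d^{-d/(d-1)}\right].
\label{cd}
\end{equation}
This number is the familiar capacity of a Z-channel with crossover probability $1/d$. In bits, $c_2=\log_2(5/4)\approx0.322$, $c_3\approx0.470$ and $c_4\approx0.558$. The sequence increases to one bit.

We now show that no state has irremovable correlation above $c_d$.

{\bf Main result.} {\it Let $\rho$ be any state of $SR$, with eigenvalues $\lambda_0\ge\lambda_1\ge\dots\ge\lambda_{dD-1}$ and corresponding orthonormal eigenvectors $\ket{v_j}$. Define a unitary by
\[
U\ket{v_{bd+a}}=\ket{a_S\,b_R},\qquad 0\le a<d,\quad 0\le b<D,
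\]
and let $\rho'=U\rho U^\dagger$. Then $\rho'\le2\,\rho'_S\otimes\sigma_R$ for some state $\sigma_R$, and
\begin{equation}
I(\rho')\le c_d<\ln2 .
\label{main}
\end{equation}
The constant $c_d$ is optimal among bounds independent of $D$, because
\begin{equation}
c_d-\frac{1+\ln D}{D}\le\max_\rho I_{\min}(\rho)\le c_d .
\label{sharp}
\end{equation}}

We do not assume $d\le D$, but the bound is strongest when $S$ is the smaller party. The sorting rule itself is known: it is the two-qubit optimum of Ref.~\cite{JJR1} and the ``order permutation'' of Ref.~\cite{Painsky}. What is new is the guarantee on its performance.

{\bf Proof.} The lower bound in Eq.~(\ref{sharp}) follows from Eqs.~(\ref{lower}) and (\ref{cd}). We prove the upper bounds in five steps.

The state $\rho'$ is diagonal in the product basis. It describes classical variables $A,B$ with distribution $P(a,b)=\lambda_{bd+a}$, so $I(\rho')=H(A)-H(A|B)$, where $H$ is the Shannon entropy. Regard $b$ as a row index, and separate the first row from the others:
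\begin{gather*}
x_a=P(a,0),\qquad y_a=\sum_{b\ge1}P(a,b),\\
q=\sum_a x_a,\qquad z=\frac1d\sum_a y_a=\frac{1-q}{d}.
\end{gather*}
Both $x_a$ and $y_a$ are non-increasing in $a$. Put $m=x_{d-1}$ and $T=y_0$. If $T=0$, then $\rho'$ is a product state and there is nothing to prove. Assume $T>0$, so that $z>0$.

{\it Step 1: the operator inequality.} Sorting ensures that the first entry of a row is no larger than any entry of the preceding row. Thus $P(0,1)\le m$ and $P(0,b+1)\le P(a,b)$. Summing over rows gives
\begin{equation}
T\le m+y_a\le x_a+y_a\qquad\text{for all }a.
\label{interlace}
\end{equation}
Let $\sigma_R$ be the diagonal state with entries $\sigma_0=1/2$ and $\sigma_b=P(0,b)/(2T)$ for $b\ge1$. Then
\[
P(a,b)\le2\,(x_a+y_a)\,\sigma_b .
\]
For $b=0$ this is immediate. For $b\ge1$ it follows from $P(a,b)\le P(0,b)=2T\sigma_b$ and Eq.~(\ref{interlace}). Hence $\rho'\le2\rho'_S\otimes\sigma_R$. In terms of relative entropy, this already gives
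\[
I(\rho')\le S(\rho'\|\rho'_S\otimes\sigma_R)\le\ln2 .
\]
The remaining steps lower $\ln2$ to $c_d$.

{\it Step 2: the case $d=2$.} Each non-zero row, once normalised, has the form $\theta_b(1,0)+(1-\theta_b)(\frac12,\frac12)$ with $0\le\theta_b\le1$. By concavity its entropy is at least $(1-\theta_b)\ln2$. The distribution of $A$ has the same form, with the average $\theta$ of $\theta_B$ in place of $\theta_b$. Therefore $I(\rho')\le f_2(\theta)\le c_2$. From now on $d\ge3$.

{\it Step 3: bounding the two entropies.} Since $x_a$ and $y_a$ are both non-increasing, the vector $(x_a+y_a)_a$ majorises $(x_a+z)_a$. Consequently
\[
H(A)\le\sum_a\eta(x_a+z).
\]
The first row contributes $\sum_a\eta(x_a)-\eta(q)$ to $H(A|B)$. Write $r_b=\sum_aP(a,b)$ and omit empty rows. The other rows contribute
\begin{align*}
\sum_{b\ge1}\sum_aP(a,b)\ln\frac{r_b}{P(a,b)}
&\ge\sum_{b\ge1}r_b\ln\frac{r_b}{P(0,b)}\\
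&\ge(1-q)\ln\frac{1-q}{T},
\end{align*}
where the last line is the log-sum inequality. Subtracting, and applying Eq.~(\ref{identity}) with $t_a=x_a/z$, we obtain
\[
I(\rho')\le h(q)-z\Big[\sum_aG(t_a)-d\ln\frac Tz\Big].
\]
By Eq.~(\ref{f}), $f_d(q)=h(q)-z\,G(\sum_at_a)$. The desired bound $I(\rho')\le f_d(q)\le c_d$ therefore follows if
\begin{equation}
\sum_aG(t_a)-G\Big(\sum_at_a\Big)\ge d\ln\frac Tz .
\label{goal}
\end{equation}

{\it Step 4: reduction to one variable.} Add $T=y_0$ to the $d-1$ inequalities $T\le m+y_a$ with $a\ge1$. This gives $T\le z+m(d-1)/d$. We also have $T\le\sum_ay_a=zd$. With $\nu=\min(m/z,\,d)$, the two bounds combine into
\[
\frac Tz\le1+\frac{d-1}{d}\,\nu .
\]
Because $G'$ is decreasing, the left-hand side of Eq.~(\ref{goal}) is non-decreasing in each $t_a$. Every $t_a$ is at least $\nu$. It therefore suffices to prove, for $0\le\nu\le d$, that
\begin{equation}
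G(\nu)-\frac{G(\nu d)}{d}\ge\ln\Big(1+\frac{d-1}{d}\,\nu\Big).
\label{scalar}
\end{equation}

{\it Step 5: the scalar inequality.} The left-hand side of Eq.~(\ref{scalar}) vanishes at $\nu=0$. Its derivative is
\[
\ln\Big(1+\frac{d-1}{\nu d+1}\Big)\ge\frac{2(d-1)}{2\nu d+d+1},
\]
where we used $\ln(1+u)\ge2u/(2+u)$ for $u\ge0$. Integrating, the left-hand side of Eq.~(\ref{scalar}) minus the right-hand side is at least
\[
\psi(\nu)=\frac{d-1}{d}\ln\Big(1+\frac{2\nu d}{d+1}\Big)-\ln\Big(1+\frac{d-1}{d}\,\nu\Big).
\]
Now
\[
\frac{\psi'(\nu)}{d-1}=\frac1{\nu d+(d+1)/2}-\frac1{\nu d+d-\nu}.
\]
So $\psi$ increases up to $\nu=(d-1)/2$ and then decreases, and its minimum on $[0,d]$ is at an endpoint. We have $\psi(0)=0$ and
\begin{align*}
d\,\psi(d)&=(d-1)\ln\Big(2-\frac{d-1}{d(d+1)}\Big)-\ln d\\
&\ge(d-1)\ln\frac{11}{6}-\ln d .
\end{align*}
The last expression is positive at $d=3$, since $121/36>3$. It increases with $d$ from there, since $(d+1)/d<11/6$. This proves Eq.~(\ref{scalar}) and completes the proof. $\square$

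The first consequence is the correct form of Vedral's corollary.

{\bf Corollary 1 (the threshold).} {\it Every state satisfies
\[
I(\rho)-c_d\le\Gamma(\rho)\le I(\rho).
\]
In particular, the sum of local entropies can be lowered whenever $I(\rho)>c_d$. Conversely, for each $0\le c<c_d$ and all sufficiently large $D$, there is a state with $I=c$ for which no unitary lowers either local entropy.}

{\bf Proof.} The first claim is Eq.~(\ref{main}). For the converse, $I(\omega_p)$ is continuous in $p$ and vanishes at $p=0$. By Eq.~(\ref{lower}), its maximum exceeds $c$ when $D$ is large. $\square$

Next we return to the neighbourhood of a product state, where we can now say how large the decrease can be.

{\bf Corollary 2 (near product states).} {\it Let $d\le D$ and $0<\epsilon\le1$, and let $\pi$ be any product state. Let $\Gamma_\epsilon$ be the maximum of $\Gamma(\rho)$ over states with $\frac12\|\rho-\pi\|_1\le\epsilon$. Then $\Gamma_\epsilon>0$, and}
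\[
2\epsilon\ln d-2\ln2\le\Gamma_\epsilon\le2\epsilon\ln d+4\ln2 .
\]

{\bf Proof.} Take $\rho=(1-\epsilon)\pi+\epsilon\Phi$, where $\Phi$ is a maximally entangled pure state of Schmidt rank $d$. The standard bounds on the entropy of a mixture give
\begin{align*}
S(\rho_S)+S(\rho_R)&\ge(1-\epsilon)S(\pi)+2\epsilon\ln d,\\
S(\rho)&\le(1-\epsilon)S(\pi)+h(\epsilon).
\end{align*}
Hence $\Gamma(\rho)\ge2\epsilon\ln d-h(\epsilon)-c_d$, which implies the lower bound.

For the upper bound we use Shirokov's continuity theorem \cite{Shirokov}: if $\frac12\|\rho-\pi\|_1\le\epsilon$, then $|I(\rho)-I(\pi)|\le2\epsilon\ln d+2G(\epsilon)$. Here $I(\pi)=0$ and $G(\epsilon)\le2\ln2$.

Positivity is the statement of Ref.~\cite{Vedral}. We include a direct argument, based on the entropy-rate commutator of Ref.~\cite{Lazy}. For $\rho$ of full rank, let $K=\ln\rho_S\otimes\id+\id\otimes\ln\rho_R$. Under a Hamiltonian $V$ the entropy sum changes at the rate $i\,\tr(V[\rho,K])$, so $\Gamma(\rho)>0$ whenever $[\rho,K]\ne0$. Choose a full-rank product state arbitrarily near $\pi$ with $\rho_S\ne\id/d$. Add a small multiple of $X\otimes Z$, where $X$ and $Z$ are non-zero, traceless and Hermitian, $[X,\rho_S]\ne0$ and $[Z,\rho_R]=0$. The marginals are unchanged, and $[\rho,K]$ becomes a non-zero multiple of $[X,\ln\rho_S]\otimes Z\ne0$. $\square$

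The bound also extends to a universe with many parts.

{\bf Corollary 3 (many subsystems).} {\it For $n$ parties of dimensions $d_1,\dots,d_n$, let $C(\rho)=\sum_iS(\rho_i)-S(\rho)$. Every state can be brought by a unitary to $C\le\sum_{i<n}c_{d_i}$. If all dimensions equal $d$, then}
\begin{equation}
n\,c_d-\ln2\le\max_\rho\min_UC(U\rho U^\dagger)\le(n-1)\,c_d .
\label{many}
\end{equation}

{\bf Proof.} Send $\ket{v_j}$ to $\ket{a_1\cdots a_n}$, where $j=a_1+d_1a_2+d_1d_2a_3+\cdots$. For the resulting classical variables,
\[
C=\sum_{i<n}I(A_i:A_{i+1}\cdots A_n).
\]
The distribution of $(A_i,\dots,A_n)$ is obtained by summing consecutive blocks of eigenvalues of equal length. It is therefore again sorted, with $A_i$ as the least significant digit. By the main result, the $i$th term is at most $c_{d_i}$.

For the lower bound, take $p\proj{0\cdots0}+(1-p)\id/d^n$. As in the Example, no unitary lowers any local entropy. For this state $C=nf_d(p)-f_{d^n}(p)\ge nf_d(p)-\ln2$. Now maximise over $p$. $\square$

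{\bf Schr\"odinger's criterion.} Schr\"odinger \cite{Schrodinger} proposed that the second law should require only that local arrows agree, $\Delta S_S\,\Delta S_R\ge0$. Vedral \cite{Vedral} noted that unitary evolution can violate this too. Our sorting unitary may do so, by lowering one entropy while raising the other. We now show that, at a cost of at most three bits, the decrease can be divided between the parties in any way that each of them separately allows.

Let $s_S$ and $s_R$ be the separate minima of the two local entropies over all unitaries. Any attainable pair of local entropies $(\alpha,\beta)$ satisfies $\alpha\ge s_S$, $\beta\ge s_R$ and $\alpha+\beta\ge S(\rho)$. These are nearly the only obstacles to lowering them.

{\bf Corollary 4 (both arrows).} {\it If $\alpha\ge s_S$, $\beta\ge s_R$ and $\alpha+\beta\ge S(\rho)+3\ln2$, then some unitary achieves $S(\rho'_S)\le\alpha$ and $S(\rho'_R)\le\beta$.}

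{\bf Proof.} Consider the two sorted tables $P_1(a,b)=\lambda_{bd+a}$ and $P_0(a,b)=\lambda_{aD+b}$. Each has mutual information at most $\ln2$.

For any unitary $U$ and any rank-$k$ projector $\Pi$ on $R$,
\[
\tr[U\rho U^\dagger(\id\otimes\Pi)]\le\sum_{j<kd}\lambda_j .
\]
So the $B$-marginal of $P_1$ majorises every attainable spectrum of $R$, and its entropy is $s_R$. Likewise, the $A$-marginal of $P_0$ has entropy $s_S$.

Let $H_t$ denote entropies under $P_t=(1-t)P_0+tP_1$. Each marginal entropy exceeds the corresponding weighted average by at most $h(t)\le\ln2$. Hence
\[
H_t(A)+H_t(B)\le S(\rho)+3\ln2\le\alpha+\beta .
\]
If $H_1(A)\le\alpha$, take $t=1$, for which $H_1(B)=s_R\le\beta$. Otherwise $H_0(A)\le\alpha<H_1(A)$, so some $t$ has $H_t(A)=\alpha$, and then $H_t(B)\le\beta$.

Horn's theorem \cite{Horn} states that any vector majorised by the spectrum of a Hermitian matrix is the diagonal of a unitary conjugate of that matrix. As a mixture of permutations of the spectrum, $P_t$ is thus the diagonal of some $\rho'=U\rho U^\dagger$ in the product basis. The diagonals of $\rho'_S$ and $\rho'_R$ are the marginals of $P_t$. The entropy of a state is at most that of its diagonal, which gives the claim. $\square$

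Suppose now that $I(\rho)\ge3\ln2$. By the main result,
\[
s_S+s_R\le S(\rho)+3\ln2\le S(\rho_S)+S(\rho_R).
\]
We can therefore choose $\alpha\in[s_S,S(\rho_S)]$ and $\beta\in[s_R,S(\rho_R)]$ with $\alpha+\beta=S(\rho)+3\ln2$. The resulting unitary raises neither entropy and lowers their sum by at least $I(\rho)-3\ln2$. Imposing Schr\"odinger's criterion thus protects at most three bits of correlation.

{\bf Discussion.} The main result proves the boundedness that Tegmark anticipated \cite{Tegmark}, but shows that a quarter of a bit is not the bound. With three qubits on each side,
\[
\frac{I_{\min}(\omega_{1/2})}{\ln2}=1-\frac98\log_29+\frac{65}{128}\log_265\approx0.49 .
\]
As both sides grow, Eq.~(\ref{sharp}) shows that the worst case tends to exactly one bit.

One may also minimise over the sizes of the two factors. For $n$ qubits the worst case then tends to $\log_2(5/4)$ bits as $n\to\infty$. Indeed, splitting off one qubit leaves at most $c_2$. Conversely, $f_k(p)$ increases with $k$ by Eq.~(\ref{f}), and $f_2(3/5)=c_2$. So by Eq.~(\ref{lower}), $\omega_{3/5}$ retains at least $c_2-(1+\ln D)/D$ across any factorisation with $2\le d\le D$, where $D\ge2^{n/2}$.

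Corollary 3 also holds for classical distributions under permutations, since sorting is a permutation and the hard instance is diagonal. For $n$ binary components, Painsky, Rosset and Feder \cite{Painsky} showed that the worst-case redundancy of the best invertible encoding is linear in $n$. Their proof places the coefficient between about $0.317$ and $1$ bit. Equation~(\ref{many}) fixes it at $\log_2(5/4)$. It determines the worst case to within one bit in total, for every $n$ and every alphabet size.

The exact minimum for a given spectrum still involves the tableau problem of Refs.~\cite{JJR1,JJR2,Huang}. Our result shows that solving it gains at most $c_d$ over plain sorting. We have not found the exact worst case at fixed finite $D$, and we do not claim that the additive constants in Corollaries 2 and 4 are optimal. As in Ref.~\cite{Vedral}, all global unitaries are allowed. Ours depends on the state, need not conserve energy and may be very hard to implement.

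In summary, some correlated states do guarantee that local entropies cannot fall, but every such state has less than one bit of mutual information. For every state, all correlation in excess of $c_d$ can be converted into a decrease of the entropy sum. Once two parts share a bit, an arrow of time defined by that sum can be guaranteed only by restricting the dynamics.

\end{document}
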